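# Diffusion approximation for randomly forced sprays: all dimensions, sharp rates and critical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debussche, Rosello and Vovelle derived a stochastic continuity equation from a one-dimensional kinetic model of a spray, coupled to a heat equation and driven by a Markov process. We prove this limit in every dimension, for the heat, Stokes and Navier–Stokes equations, with large data and without the Markov property. The whole family converges when the force has two bounded derivatives. We obtain sharp rates and identify the fluctuations of the fluid. We also treat a feedback on the fluid that is stronger by a factor $\varepsilon^{-1}$. At this critical strength the limit is a fully coupled stochastic system.

## 1. Introduction and results

On $\mathbb T^d\times\mathbb R^d$, for $t\in[0,T]$ and $\theta\in[0,1]$, consider

$$
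\begin{aligned}
&\partial_tf+\varepsilon^{-1}v\cdot\nabla_xf+\varepsilon^{-2}\operatorname{div}_v\big[(m_{t/\varepsilon^2}(x)+\varepsilon u-v)f\big]=0,\\
&\partial_tu-\Delta u+\sigma\Pi\operatorname{div}(u\otimes u)=\varepsilon^{-\theta}\,\Pi\int(v-\varepsilon u)f\,dv .
\end{aligned}\tag{1}
$$

Here $m$ is a random vector field. There are three fluid models:

- *heat*: $\Pi=I$ and $\sigma=0$;
- *Stokes*: $\Pi$ is the Leray projector and $\sigma=0$;
- *Navier–Stokes*: $\Pi$ is the Leray projector and $\sigma=1$.

We write $\rho^\varepsilon=\int f^\varepsilon dv$.

### 1.1 Previous results

Debussche, Rosello and Vovelle [DRV] treat the heat model with $d=1$ and $\theta=0$. Their force is a bounded mixing Markov process in $W^{2,\infty}$, with additional conditions on its generator. They prove that a subsequence of $(\rho^\varepsilon,u^\varepsilon)$ converges in law, the density in $C_tH^{-\delta}$ for $\delta>1/2$. They obtain convergence of the whole family when the limiting covariance has more than ten derivatives and the drift has four. There is no rate. Their restriction to $d=1$ comes from the control of the fluid velocity [DRV, Section 8].

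To my knowledge this is the best result for the coupled random problem. The related results in higher dimension omit either the coupling or the random force.

- For a prescribed random fluid, Goudon and Poupaud [GP] derive equations for the averaged density.
- Pavliotis and Stuart [PS] treat one particle with Ornstein–Uhlenbeck forcing and obtain strong rates. Cerrai, Flandoli and Xie [CFX] allow variable friction and all ratios of mass to correlation time.
- For $m=0$, Han-Kwan and Michel [HM] justify high-friction limits of the Vlasov–Navier–Stokes system. Our scaling $\theta=1$ is their "light and fast" regime with exponent $1/2$. Without the force, the particles disappear from the limiting fluid equation.

### 1.2 Assumptions

Let $(\mathcal F_t)$ satisfy the usual conditions and write $\mathbf E_t=\mathbf E[\,\cdot\,|\mathcal F_t]$. The field $m$ is progressively measurable with values in $C^1(\mathbb T^d;\mathbb R^d)$. Throughout we assume:

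**(M1)** $\|m_t\|_{W^{2,\infty}}\le C_*$.

**(M2)** $\|\mathbf E_tm_{t+s}\|_{W^{2,\infty}}\le\gamma(s)$ for a deterministic $\gamma\in L^1(\mathbb R_+)$.

**(M3)** There are deterministic matrices $R_r(x,y)$ such that
$$\mathcal E_{t,s,r}(x,y):=\mathbf E_t[m_{t+s+r}(x)\otimes m_{t+s}(y)]-R_r(x,y)$$
satisfies $\sup_t\mathbf E|\mathcal E_{t,s,r}(x,y)|\to0$ as $s\to\infty$, for all $r\ge0$ and all $x,y$.

Condition at time $t+s$. This shows that the derivatives of $R_r$ and $\mathcal E_{t,s,r}$ of order at most two in each variable are bounded by $C\gamma(r)$. Put
$$\omega_j(s)=\sup_t\int_0^\infty\mathbf E\|\mathcal E_{t,s,r}\|_{C^j}\,dr .$$
The function $\omega_1$ is bounded and nonincreasing. By Arzelà–Ascoli and dominated convergence, it tends to $0$.

Assumptions 1–3 of [DRV] imply (M1)–(M3), with $R_r$ the covariance of the stationary process. Indeed, their coupling and the Markov property bound both $\mathbf E_tm_{t+s}$ and $\mathcal E_{t,s,r}$ by $C\gamma_{\rm mix}(s/2)$. Their Assumption 4, on the generator, is not needed. Centered stationary $\varphi$-mixing fields satisfying (M1), with integrable mixing rate, give non-Markov examples.

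The data $f_0^\varepsilon$ are deterministic probability densities with $\rho^\varepsilon_0\to\rho_0$ weakly. With $\langle v\rangle=1+|v|$, we use the condition
$$\sup_\varepsilon\int\langle v\rangle^3\|f_0^\varepsilon(\cdot,v)\|_{L^p(\mathbb T^d)}\,dv<\infty .\tag{D$_p$}$$
The uniform assumption of [DRV] is (D$_1$).

### 1.3 The limit equations

Our conventions are $(\nabla g)_{ij}=\partial_jg_i$ and $(\operatorname{div}A)_i=\sum_j\partial_jA_{ij}$. Define
$$
\begin{aligned}
k(x,y)&=\int_0^\infty\big(R_r(x,y)+R_r(y,x)^{\mathsf T}\big)dr,\\
b(x)&=\int_0^\infty(1-e^{-r})\operatorname{div}_xR_r(x,y)\big|_{y=x}\,dr,\\
D(x,y)&=\int_0^\infty\Big[(1-e^{-r})R_r(x,y)+\tfrac12e^{-r}\big(R_r(x,y)+R_r(y,x)^{\mathsf T}\big)\Big]dr .
\end{aligned}
$$
Write $D(x)=D(x,x)$. The functions $b$ and $D$ are Lipschitz, $D(x,y)+D(y,x)^{\mathsf T}=k(x,y)$, and
$$|k(x,x)-k(x,y)-k(y,x)+k(y,y)|\le C|x-y|^2.\tag{2}$$
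Let $W$ be a Wiener field with $\mathbf E[W_t(x)\otimes W_t(y)]=t\,k(x,y)$. The limiting continuity equation is, in Itô form,
$$d\rho+\operatorname{div}(\rho u\,dt+dG)=0,\qquad dG=\rho\,dW+\big(\rho b-\operatorname{div}(\rho D)\big)dt,\qquad G_0=0 .\tag{3}$$
Its characteristics are
$$dX_t=(u_t+b)(X_t)\,dt+W(dt,X_t).\tag{4}$$
For $d=1$, the Stratonovich drift $u+b-\frac12\partial_xk(x,y)|_{y=x}$ equals the drift $u-a$ of [DRV]. So (3) is their equation.

Suppose $u$ is deterministic and bounded, with $\int_0^T\|\nabla u_t\|_\infty dt<\infty$. By (2), equation (4) then has pathwise unique solutions, given by a stochastic flow $\phi_t$ that is a function of $W$ [Kun, Chapter 4].

### 1.4 Results

Let $\mathcal C=C([0,T]\times\mathbb T^d;\mathbb R^d)$. Let $\mathcal P$ be the probability measures on $\mathbb T^d$, with the weak topology. A *regular solution* of (1) has $u\in C([0,T];C^1)$, has $f$ transported along the characteristics, and satisfies the fluid equation in mild form.

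In Theorems 1 and 2 we assume (D$_p$) for some finite $p>d$ with $p\ge2$. We take $u^\varepsilon(0)=u_0\in C^1$ with $\Pi u_0=u_0$. For small $\varepsilon$, Section 4 constructs an event $\Omega_\varepsilon$ on which (1) has a unique regular solution on $[0,T]$. Outside this event, $(f^\varepsilon,u^\varepsilon)$ is defined by freezing the fluid velocity at a stopping time.

**Theorem 1 (all dimensions).** Let $d\ge1$ and $0\le\theta<1$. For the heat model assume $\theta<1-d/p$. Suppose the unforced fluid equation has a mild solution $\bar u\in\mathcal C$ with datum $u_0$; this is automatic if $\sigma=0$ or $d=2$. Then, for all finite $q,N\ge1$:

(a) $\mathbf P(\Omega_\varepsilon^c)\le C_N\varepsilon^N$ and $\mathbf E\sup_t\|\rho_t^\varepsilon\|_{L^p}^q\le C_q$.

(b) $\big(\mathbf E\|u^\varepsilon-\bar u\|_{\mathcal C}^q\big)^{1/q}\le C_q\,\varepsilon^{1-\theta}$.

(c) For every $\delta>0$, the whole family $\big(\rho^\varepsilon,\varepsilon^{\theta-1}(u^\varepsilon-\bar u)\big)$ converges in law in $C([0,T];H^{-\delta})\times\mathcal C$ to $(\rho,y)$. Here $\rho_t=(\phi_t)_\#\rho_0$ solves (3) with $u=\bar u$, and
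$$dy=\big[\Delta y-\sigma\Pi\operatorname{div}(\bar u\otimes y+y\otimes\bar u)\big]dt+\Pi\,dG,\qquad y_0=0 .$$

(d) Suppose in addition that (M1) and (M2) hold in $W^{5,\infty}$, that $\omega_2\in L^1$, and that $u_0\in C^4$. Then for $n\ge1$ and $\psi\in C^3((\mathbb T^d)^n)$,
$$\sup_{t\le T}\big|\mathbf E\langle(\rho^\varepsilon_t)^{\otimes n},\psi\rangle-\mathbf E\langle\rho_t^{\otimes n},\psi\rangle\big|\le C_n\|\psi\|_{C^3}\big(\varepsilon^{1-\theta}+\mathcal W_1(\rho_0^\varepsilon,\rho_0)\big),$$
where $\mathcal W_1$ is the Wasserstein distance.

The rate in (b) is optimal. The rate in (d) is optimal in the scaling $\theta=0$ of [DRV]. Both facts are proved in Section 6.

**Theorem 2 (critical coupling).** Let $\theta=1$. Consider the Stokes model with $d\ge2$, or the Navier–Stokes model with $d=2$. Let $T$ be arbitrary.

(a) $\mathbf P(\Omega_\varepsilon)\to1$, and the density bound of Theorem 1(a) holds. Every sequence $\varepsilon\to0$ has a subsequence along which $(\rho^\varepsilon,u^\varepsilon)$ converges in law in $C([0,T];H^{-\delta})\times\mathcal C$ for every $\delta>0$. The limit is a martingale solution of (3) coupled with
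$$du=\big[\Delta u-\sigma\Pi\operatorname{div}(u\otimes u)+\Pi\big(\rho b-\operatorname{div}(\rho D)\big)\big]dt+\Pi(\rho\,dW).\tag{5}$$

(b) If $\operatorname{div}m=0$ and (D$_\infty$) holds, the whole family converges.

In dimension one no uniform $L^p$ bound is needed. The next theorem contains Theorem 1 of [DRV]. It removes the subsequence, the Markov property and the generator conditions, and it requires no additional regularity.

**Theorem 3 (the data of [DRV]).** Consider the heat model with $d=1$ and $\theta=0$, and let $m$ be càdlàg in $W^{2,\infty}$. Assume (D$_1$), and that $u_0^\varepsilon\to u_0$ in $H^\alpha$ for some $\alpha\in(1/2,3/2]$. For each fixed $\varepsilon$, assume that $u_0^\varepsilon\in H^\eta$ for some $\eta>3/2$ and that
$$\iint\big(\langle v\rangle^4|f_0^\varepsilon|^2+\langle v\rangle|\nabla_{x,v}f_0^\varepsilon|\big)\,dx\,dv<\infty .$$
Then for every $\beta<\alpha$ the whole family $(\rho^\varepsilon,u^\varepsilon)$ converges in law in $C([0,T];\mathcal P\times H^\beta)$. The limit is $\big((\phi_t)_\#\rho_0,\ e^{t\Delta}u_0\big)$.

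**Method.** The main obstacle in dimension $d\ge2$ is that $\|f^\varepsilon_t\|_\infty$ grows like $e^{dt/\varepsilon^2}$, while an $L^1$ drag force does not control $u^\varepsilon$. We change variables along the characteristics, as is done for deterministic sprays in [Hö, HM]. The pathwise bound on the Jacobian is only $e^{C/\varepsilon}$. However, its logarithm is a martingale up to controlled errors, and this gives uniform $L^p$ bounds. The argument needs only bounds on $\varepsilon\|u\|_{C^1}$ and $\operatorname{div}u$, which is why it reaches $\theta=1$. The corrector is the classical one of the perturbed test function method, in its non-Markov form [Kus].

## 2. Notation and tools

Constants $C$ do not depend on $\varepsilon$, which is always small. Constants $C_\varepsilon$ may depend on it. All constants are deterministic. Put $\lambda=\varepsilon^{1-\theta}$ and $S(t)=e^{t\Delta}$.

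We use the standard heat and Oseen kernel estimates on bounded time intervals. In Bessel potential spaces,
$$\|S(t)\Pi\|_{H^{a,p}\to H^{a+c,p}}\le Ct^{-c/2}\quad(c\ge0),\qquad\|S(t)-I\|_{H^{a+c,p}\to H^{a,p}}\le Ct^{c/2}\quad(0\le c\le2).\tag{6}$$
In Lebesgue spaces,
$$\|\nabla^jS(t)\Pi\|_{L^r\to L^q}\le Ct^{-\frac j2-\frac d2(\frac1r-\frac1q)}\qquad(j=1,2,\ \ 1\le r\le q\le\infty).\tag{7}$$
We also use Burkholder's inequality for real or $L^p$-valued martingale differences $d_n$ [Pi]. For $2\le p\le q<\infty$,
$$\Big\|\sum d_n\Big\|^2_{L^q(\Omega;L^p)}\le C\sum\|d_n\|^2_{L^q(\Omega;L^p)} .\tag{8}$$

**Correctors.** Set
$$\chi_t=\int_0^\infty\mathbf E_tm_{t+s}\,ds,\qquad w_t=\int_0^te^{-a}m_{t-a}\,da .$$
Both are bounded in $W^{2,\infty}$. The process $\chi_t+\int_0^tm_s\,ds$ is a $C^1$-valued martingale, and we take its càdlàg version.

We write $m^\varepsilon_t,\chi^\varepsilon_t,w^\varepsilon_t,\mathcal F^\varepsilon_t$ for the values at time $t/\varepsilon^2$. Let
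$$W^\varepsilon_t=\varepsilon^{-1}\int_0^tm_s^\varepsilon\,ds,\qquad M^\varepsilon=W^\varepsilon+\varepsilon\chi^\varepsilon,\qquad t_n=n\varepsilon^2,\qquad\mu_n=M^\varepsilon_{t_{n+1}}-M^\varepsilon_{t_n}.$$
Then $M^\varepsilon$ is an $(\mathcal F_t^\varepsilon)$-martingale, and
$$\varepsilon^{-1}\int_{t_n}^{t_{n+1}}m^\varepsilon_s\,ds=\mu_n-\varepsilon(\chi^\varepsilon_{t_{n+1}}-\chi^\varepsilon_{t_n}),\qquad\|\mu_n\|_{W^{2,\infty}}\le C\varepsilon .\tag{9}$$

**Characteristics.** For $U\in C([0,T];C^1)$ and a *label* $(x,v)$, solve
$$\dot X=\varepsilon^{-1}V,\qquad\varepsilon^2\dot V=(m^\varepsilon_t+\varepsilon U_t)(X)-V,\qquad(X_0,V_0)=(x,v).\tag{10}$$
Let $f_t=(X_t,V_t)_\#f_0^\varepsilon$, and let $\rho,j,K$ be its moments against $1,v,v\otimes v$. Define
$$F=j-\varepsilon\rho U,\qquad G_t=\varepsilon^{-1}\int_0^tF_s\,ds,\qquad z_t=\int_0^tS(t-s)\Pi\,dG_s .$$
We write $F[U]$, $z[U]$ and so on to show the dependence on $U$.

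A *driving field* is an $(\mathcal F^\varepsilon_t)$-adapted $U\in C([0,T];C^1)$ with $\varepsilon\|U\|_{\mathcal C}\le2$. For a driving field, Duhamel's formula for $V$ gives
$$|V_t|\le|v|e^{-t/\varepsilon^2}+C .\tag{11}$$
Hence $|X_t-X_s|\le C\langle v\rangle|t-s|/\varepsilon$. Inserting this in the same formula gives
$$|V_t-w_t^\varepsilon(X_t)|\le|v|e^{-t/\varepsilon^2}+C\varepsilon\langle v\rangle+\varepsilon\|U\|_{\mathcal C}.\tag{12}$$

## 3. Uniform bounds

**Lemma 4 (density).** Assume (D$_p$), and let $U$ be a driving field with $\varepsilon\|U_t\|_{C^1}\le2$. Put
$$\Lambda=\sup_{t\le T}\Big\|\int\langle v\rangle^2f_t\,dv\Big\|_{L^p}.$$

(i) $\Lambda\le C_\varepsilon$. This bound is pathwise and does not use adaptedness.

(ii) If $\|\operatorname{div}U_t\|_\infty\le C_0$, then $\mathbf E\Lambda^q\le C_q$ for every finite $q$.

(iii) If moreover $\operatorname{div}m=0$, then $\Lambda\le C$. This also holds for $p=\infty$.

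*Proof.* Fix a label. Let $J=\nabla_xX$ and, as long as $J$ is invertible, $A=(\nabla_xV)J^{-1}$. Differentiating (10) gives
$$\dot J=\varepsilon^{-1}AJ,\qquad\varepsilon^2\dot A=B-A-\varepsilon A^2,\qquad J_0=I,\quad A_0=0,$$
where $B_t=\nabla(m^\varepsilon_t+\varepsilon U_t)(X_t)$. The operator norm of $B$ is bounded by a constant $L$.

Suppose $4\varepsilon L<1$. As long as $|A|\le2L$, Duhamel's formula gives $|A|\le L+4\varepsilon L^2<2L$. So $|A|\le2L$ and $J$ is invertible on all of $[0,T]$.

The map $x\mapsto X_t(x,v)$ is therefore a local diffeomorphism of the torus, homotopic to the identity. It is a covering of degree one, hence a diffeomorphism.

Let $\ell_t=\log\det J_t=\varepsilon^{-1}\int_0^t\operatorname{tr}A_s\,ds$ and $\ell^*=\sup_t|\ell_t|$. By (11), Minkowski's inequality and a change of variables,
$$\Lambda\le C\int\langle v\rangle^2\big\|e^{\ell^*(\cdot,v)}f_0^\varepsilon(\cdot,v)\big\|_{L^p}\,dv .\tag{13}$$
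Since $\ell^*\le C/\varepsilon$, part (i) follows.

Taking the trace of the equation for $A$ gives
$$\ell_t=\varepsilon^{-1}\int_0^t\operatorname{div}m^\varepsilon_s(X_s)\,ds+\int_0^t\big(\operatorname{div}U_s(X_s)-\operatorname{tr}(A_s^2)\big)ds-\varepsilon\operatorname{tr}A_t .$$
Under the hypothesis of (ii), the last two terms are bounded. This proves (iii).

To treat the first term, note that (11) gives, for $s\in[t_n,t_{n+1}]$,
$$\min(1,|X_s-X_{t_n}|)\le\delta_n:=C\varepsilon+\min(1,|v|e^{-n}).$$
The functions $\operatorname{div}m$ and $\operatorname{div}\chi$ are bounded and Lipschitz. So by (9),
$$\varepsilon^{-1}\int_{t_n}^{t_{n+1}}\operatorname{div}m^\varepsilon_s(X_s)\,ds=\operatorname{div}\mu_n(X_{t_n})-\varepsilon\big[\operatorname{div}\chi^\varepsilon_s(X_s)\big]_{t_n}^{t_{n+1}}+O(\varepsilon\delta_n).$$
The middle terms telescope, and $\varepsilon\sum_{n\le T/\varepsilon^2}\delta_n\le C+C\varepsilon\log\langle v\rangle$. Therefore
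$$\ell^*\le C+C\varepsilon\log\langle v\rangle+\max_{N\le T/\varepsilon^2}\Big|\sum_{n<N}\operatorname{div}\mu_n(X_{t_n})\Big| .$$
The summands are martingale differences bounded by $C\varepsilon$. By the maximal Azuma–Hoeffding inequality, the maximum exceeds $a$ with probability at most $2e^{-a^2/C}$. For $\varepsilon$ small, independently of $q$, we obtain
$$\|e^{\ell^*(x,v)}\|_{L^q(\Omega)}\le C_q\langle v\rangle^{C\varepsilon}\le C_q\langle v\rangle .$$
For $q\ge p$, Minkowski's inequality in (13) and (D$_p$) now give (ii). ∎

The force $\varepsilon^{-1}F$ is large. The next lemma shows that its effect on the fluid is of order one.

**Lemma 5 (drag force).** Assume the hypotheses of Lemma 4(ii), with $d<p<\infty$ and $p\ge2$. For $\beta,\vartheta\in(d/p,1)$ there is $\alpha>0$ such that, for every finite $q$,
$$\mathbf E\|z\|^q_{C^\alpha([0,T];H^{\beta,p})}\le C_q,\qquad\mathbf E\sup_t\|z_t\|_{C^1}^q\le C_q\,\varepsilon^{-\vartheta q}.$$
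In particular, the laws of $z$ are tight in $\mathcal C$.

*Proof.* We may assume $q\ge p$. The moments $\rho,j,K,F$ are bounded in $L^p$ by $C\Lambda$. They satisfy
$$\varepsilon\partial_t\rho=-\operatorname{div}j,\qquad F=\rho m^\varepsilon-\varepsilon^2\partial_tj-\varepsilon\operatorname{div}K .$$
The first equation gives $\|\rho_s-\rho_{t_n}\|_{H^{-1,p}}\le C\varepsilon\Lambda$ for $s\in[t_n,t_{n+1}]$. Multiplication by $m^\varepsilon$ or $\chi^\varepsilon$ is bounded on $H^{-1,p}$. So the second equation and (9) give
$$G_{t_{n+1}}-G_{t_n}=\rho_{t_n}\mu_n-\varepsilon\big[j+\rho\chi^\varepsilon\big]_{t_n}^{t_{n+1}}+e_n,\qquad\|e_n\|_{H^{-1,p}}\le C\varepsilon^2\Lambda .$$

We claim that for $s<t$ we can write $G_t-G_s=G'_{s,t}+G''_{s,t}$ with
$$\|G'_{s,t}\|_{L^q(\Omega;L^p)}\le C|t-s|^{1/2},\qquad\|G''_{s,t}\|_{L^q(\Omega;H^{-1,p})}\le C|t-s| .\tag{14}$$
If $t-s\le\varepsilon^2$, take $G''=0$ and use $\|G_t-G_s\|_{L^p}\le C\Lambda|t-s|/\varepsilon$. Otherwise, let $G''$ be the sum of the $e_n$ over the blocks contained in $[s,t]$. The sum of the martingale differences $\rho_{t_n}\mu_n$ is estimated by (8) and Lemma 4. The telescoping term and the two incomplete blocks are bounded in $L^p$ by $C\varepsilon\Lambda\le C|t-s|^{1/2}\Lambda$. This proves (14).

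Integration by parts gives
$$z_{s,t}:=\int_s^tS(t-r)\Pi\,dG_r=S(t-s)\Pi(G_t-G_s)-\int_s^t\Delta S(t-r)\Pi(G_t-G_r)\,dr .$$
By (6) and (14), the last integrand has norm at most $C(t-r)^{-(1+\beta)/2}$ in $L^q(\Omega;H^{\beta,p})$. Thus, for every $\beta\in[0,1)$,
$$\|z_{s,t}\|_{L^q(\Omega;H^{\beta,p})}\le C|t-s|^{(1-\beta)/2}.$$
Now $z_t-z_s=z_{s,t}+(S(t-s)-I)z_{0,s}$. For $\beta<\beta'<1$, its norm in $L^q(\Omega;H^{\beta,p})$ is therefore at most $C|t-s|^{(\beta'-\beta)/2}$. Kolmogorov's criterion gives the first estimate.

Directly from (6), $\|z_t\|_{H^{\beta+1,p}}\le C\Lambda/\varepsilon$. By interpolation,
$$\|z_t\|_{H^{\beta+\vartheta,p}}\le C\|z_t\|_{H^{\beta,p}}^{1-\vartheta}(\Lambda/\varepsilon)^\vartheta .$$
Choose $\beta<1$ with $\beta+\vartheta>1+d/p$. Then $H^{\beta+\vartheta,p}\subset C^1$, and the second estimate follows. ∎

## 4. Construction of the solution

Let $\mathcal C_\Pi=\{\zeta\in\mathcal C:\Pi\zeta=\zeta\}$ and
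$$\mathcal B(u,u')_t=-\sigma\int_0^tS(t-s)\Pi\operatorname{div}(u_s\otimes u_s')\,ds .$$
For $\zeta\in\mathcal C_\Pi$ consider
$$u=S(\cdot)u_0+\mathcal B(u,u)+\zeta .\tag{15}$$
The fluid equation in (1) is (15) with $\zeta=\lambda z[u]$.

**Lemma 6.** Continuous solutions of (15) are unique on every interval $[0,t]$. The set $\mathcal O\subset\mathcal C_\Pi$ of those $\zeta$ for which a solution $\mathcal N(\zeta)\in\mathcal C$ exists is open, and $\mathcal N$ is of class $C^1$. The solution $u=\mathcal N(\zeta)$ satisfies
$$\sup_t\|u_t\|_{W^{1,\infty}}\le C(\|u\|_{\mathcal C})\big(\|u_0\|_{C^1}+\sup_t\|\zeta_t\|_{C^1}\big).\tag{16}$$
If $\sigma=0$ or $d=2$, then $\mathcal O=\mathcal C_\Pi$.

*Proof.* By (7),
$$\|\mathcal B(u,u')_t\|_\infty\le C\int_0^t(t-s)^{-1/2}\|u_s\|_\infty\|u_s'\|_\infty\,ds .$$
This gives local existence, uniqueness, and continuation as long as $u$ stays bounded.

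For fixed $u\in\mathcal C$, the map $y\mapsto\mathcal B(u,y)+\mathcal B(y,u)$ is a contraction for the norm $\sup_te^{-at}\|y_t\|_\infty$ when $a$ is large. The implicit function theorem shows that $\mathcal O$ is open and $\mathcal N$ is $C^1$. The same weighted estimate, applied to $u$ and to its spatial difference quotients, gives (16).

It remains to treat $d=2$, $\sigma=1$. Let $T^*\le T$ be the maximal existence time and $y=u-\zeta$. Since $\operatorname{div}u=0$, the energy identity reads
$$\tfrac12\tfrac d{dt}\|y\|_2^2+\|\nabla y\|_2^2=\int\zeta\otimes u:\nabla y\le\|\zeta\|_\infty\big(\|y\|_2+\|\zeta\|_\infty\big)\|\nabla y\|_2 .$$
Gronwall's and Ladyzhenskaya's inequalities give $u\in L^4([0,T^*)\times\mathbb T^2)$.

By (7), $S(t)\Pi\operatorname{div}$ maps $L^3$ to $L^{12}$ with norm at most $Ct^{-3/4}$. Restart the equation at $t_0$ and apply the Hardy–Littlewood–Sobolev inequality in time. On $[t_0,t]\times\mathbb T^2$, for $t<T^*$, we get
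$$\|u\|_{L^{12}}\le C(t_0)+C\|u\|_{L^4}\|u\|_{L^{12}} .$$
For $t_0$ close to $T^*$ the last term is absorbed. So $u\in L^{12}$ up to time $T^*$. Finally,
$$\|\mathcal B(u,u)_t\|_\infty\le C\int_0^t(t-s)^{-2/3}\|u_s\|_{12}^2\,ds$$
is bounded, by Hölder's inequality. Hence the solution exists on $[0,T]$. ∎

**Local solutions of (1).** Fix $\varepsilon$ and a path of $m$. Let $U,U'$ satisfy $\varepsilon\|\cdot\|_{C^1}\le2$, and put $U^\kappa=U+\kappa(U'-U)$ for $\kappa\in[0,1]$. By Gronwall's lemma, the characteristics of $U^\kappa$ satisfy
$$|\partial_\kappa X_t|+|\partial_\kappa V_t|\le C_\varepsilon\sup_{s\le t}\|U_s-U'_s\|_\infty .$$
Differentiate
$$\langle F_t[U^\kappa],\varphi\rangle=\iint\varphi(X_t)\cdot\big(V_t-\varepsilon U_t^\kappa(X_t)\big)f_0^\varepsilon\,dx\,dv$$
in $\kappa$. The derivative is at most
$$C_\varepsilon\sup_{s\le t}\|U_s-U_s'\|_\infty\iint(|\varphi|+|\nabla\varphi|)\langle v\rangle f_t[U^\kappa]\,dx\,dv .$$
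Lemma 4(i) then gives
$$\|F_t[U]\|_{L^p}\le C_\varepsilon,\qquad\|F_t[U]-F_t[U']\|_{H^{-1,p}}\le C_\varepsilon\sup_{s\le t}\|U_s-U_s'\|_\infty .\tag{17}$$
The term $\operatorname{div}(U\otimes U)$ obeys the same two bounds. For $\beta\in(d/p,1)$, the operator $S(r)\Pi$ maps $L^p$ to $H^{1+\beta,p}\subset C^1$ and $H^{-1,p}$ to $H^{\beta,p}\subset C^0$. In both cases its norm is at most $Cr^{-(1+\beta)/2}$, which is integrable.

Suppose a solution is known on $[0,t_0]$, with $\varepsilon\|u_t\|_{C^1}\le1$. Consider its extensions to $[0,t_0+h]$ that satisfy $\varepsilon\|\cdot\|_{C^1}\le2$. For a small deterministic $h=h(\varepsilon)$, the Duhamel map preserves this set and is a contraction in the supremum norm. Its range is relatively compact in $C_tC^1$, so the Picard iterates converge in $C_tC^1$.

Any other regular solution that agrees with ours up to $t_0$ also satisfies $\varepsilon\|\cdot\|_{C^1}\le2$ shortly afterwards. It therefore continues to agree with ours.

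Iterating, we obtain a unique regular solution up to $\tau\wedge T$, where
$$\tau=\inf\big\{t\le T:\ \varepsilon\|u_t\|_{C^1}\ge1\ \text{ or }\ \|\operatorname{div}u_t\|_\infty\ge\|\operatorname{div}u_0\|_\infty+1\big\},\qquad\inf\emptyset=\infty .$$
The solution is adapted, because the Picard iterates are. Define
$$\Omega_\varepsilon=\{\tau=\infty\},\qquad u^\varepsilon_t=u_{t\wedge\tau},\qquad f^\varepsilon=f[u^\varepsilon],\qquad z^\varepsilon=z[u^\varepsilon].$$
Lemmas 4(ii) and 5 apply to $u^\varepsilon$ on all of $[0,T]$. This proves the density bounds in Theorems 1 and 2.

**The probability of $\Omega_\varepsilon$.** Let $\mathcal K\subset\mathcal O$ be a closed set on which $\mathcal N$ is bounded, and put $Z=\sup_t\|z^\varepsilon_t\|_{C^1}$. On the event $\{\lambda z^\varepsilon\in\mathcal K\}$ we have $u^\varepsilon=\mathcal N(\lambda z^\varepsilon)$ up to time $\tau\wedge T$. By (16),
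$$\varepsilon\|u^\varepsilon_t\|_{C^1}\le C_{\mathcal K}\,\varepsilon(1+Z).$$
In the incompressible models $\operatorname{div}u^\varepsilon=0$. In the heat model,
$$\|\operatorname{div}u_t^\varepsilon\|_\infty\le\|\operatorname{div}u_0\|_\infty+C\varepsilon^{1-\theta}Z .$$
Apply Lemma 5 with $d/p<\vartheta<1$, taking $\vartheta<1-\theta$ in the heat model. Markov's inequality gives
$$\mathbf P(\Omega_\varepsilon^c)\le\mathbf P(\lambda z^\varepsilon\notin\mathcal K)+C_{\mathcal K,N}\,\varepsilon^N .\tag{18}$$

*Proof of Theorem 1(a) and (b).* Here $0\in\mathcal O$ and $\mathcal N(0)=\bar u$. Take for $\mathcal K$ a small ball around $0$ on which $\mathcal N$ is Lipschitz. Since $\theta<1$, Lemma 5 gives $\mathbf P(\lambda z^\varepsilon\notin\mathcal K)\le C_N\varepsilon^N$. With (18), this proves (a).

On $\Omega_\varepsilon\cap\{\lambda z^\varepsilon\in\mathcal K\}$ we have $\|u^\varepsilon-\bar u\|_{\mathcal C}\le C\lambda\|z^\varepsilon\|_{\mathcal C}$. The complement has probability $O(\varepsilon^N)$ for every $N$, and $\|u^\varepsilon\|_{\mathcal C}\le1/\varepsilon$ always holds. This proves (b). ∎

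In the setting of Theorem 2 we have $\lambda=1$ and $\mathcal O=\mathcal C_\Pi$. By tightness of $z^\varepsilon$, a compact $\mathcal K$ makes the first term in (18) uniformly as small as we wish. Hence
$$\mathbf P(\Omega_\varepsilon)\to1,\qquad u^\varepsilon=\mathcal N(z^\varepsilon)\ \text{ on }\Omega_\varepsilon .\tag{19}$$

## 5. Averaging along characteristics

This section uses only (D$_1$), and applies to arbitrary driving fields.

**Lemma 7.** Fix a label and put $P_t=V_t+\chi_t^\varepsilon(X_t)$. Let $H$ be a real adapted process with absolutely continuous paths, such that $H$ and $\dot H$ are bounded. Then
$$I_t=\varepsilon\big[H\chi^\varepsilon(X)\big]_0^t+\int_0^t\Big(\varepsilon^{-1}Hm^\varepsilon(X)-H\nabla\chi^\varepsilon(X)V-\varepsilon\dot H\chi^\varepsilon(X)\Big)ds$$
is a martingale, and
$$\int_0^tH\big(\varepsilon^{-1}V-U(X)\big)ds=I_t-\varepsilon[HP]_0^t+\int_0^t\big(H\nabla\chi^\varepsilon(X)V+\varepsilon\dot HP\big)ds .\tag{20}$$

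*Proof.* For $s<t$ and $r\ge s$,
$$H_{r\wedge t}\,m_r^\varepsilon(X_{r\wedge t})-H_s\,m^\varepsilon_r(X_s)=\int_s^{r\wedge t}\big(\dot H_a\,m_r^\varepsilon(X_a)+\varepsilon^{-1}H_a\nabla m^\varepsilon_r(X_a)V_a\big)da .$$
Condition on $\mathcal F_s^\varepsilon$ and integrate against $\varepsilon^{-1}dr$ over $(s,\infty)$. Use the tower property and
$$\varepsilon^{-1}\int_a^\infty\mathbf E[m^\varepsilon_r|\mathcal F_a^\varepsilon]\,dr=\varepsilon\chi_a^\varepsilon .$$
Fubini's theorem applies by (M2). The result is $\mathbf E[I_t-I_s|\mathcal F_s^\varepsilon]=0$.

By (10), $\varepsilon^{-1}V-U(X)=\varepsilon^{-1}m^\varepsilon(X)-\varepsilon\dot V$. Multiplying by $H$ and integrating by parts gives (20). ∎

Let $g_t(x,y)$ denote any component of one of the two fields
$$\nabla\chi_t(x)w_t(x)-b(x),\qquad(w_t+\chi_t)(x)\otimes w_t(y)-D(x,y),$$
and put $g^\varepsilon_t=g_{t/\varepsilon^2}$. These fields are uniformly bounded and Lipschitz. We claim that
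$$\sup_t\mathbf E\|\mathbf E_tg_{t+s}\|_{C^{j-1}}\le\bar\omega_j(s):=Ce^{-s}+C\int_0^se^{-a}\omega_j(s-a)\,da .\tag{21}$$
This holds for $j=1$, and also for $j=2$ under the hypotheses of Theorem 1(d). Indeed,
$$\mathbf E_t[\chi_{t+s}(x)\otimes w_{t+s}(y)]=\int_0^{t+s}\!\!\int_0^\infty e^{-a}\,\mathbf E_t[m_{t+s+r}(x)\otimes m_{t+s-a}(y)]\,dr\,da .$$
The part $a>s$ is $O(e^{-s})$ in $C^j$, by (M2). For $a\le s$, the conditional expectation equals $R_{r+a}+\mathcal E_{t,s-a,r+a}$. Moreover
$$\int_0^\infty\!\!\int_0^\infty e^{-a}R_{r+a}\,dr\,da=\int_0^\infty(1-e^{-r})R_r\,dr .$$
This treats $\chi\otimes w$ and, after one derivative in $x$, the product $(\nabla\chi)w$.

For $w\otimes w$, split the double integral according to which time is earlier and argue in the same way. The main term is $\frac12\int_0^\infty e^{-r}\big(R_r(x,y)+R_r(y,x)^{\mathsf T}\big)dr$. This proves (21).

Note that $\bar\omega_1(s)\to0$ as $s\to\infty$, and that $\bar\omega_2\in L^1$ if $\omega_2\in L^1$.

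**Proposition 8.** Along a sequence $\varepsilon\to0$, let $U^\varepsilon$ be driving fields that are tight in $\mathcal C$. Let $X^\varepsilon$ be the characteristic whose label is drawn from $f_0^\varepsilon$, independently of $\mathcal F_\infty$. Put $\Xi^\varepsilon=(\rho^\varepsilon,U^\varepsilon,G^\varepsilon,W^\varepsilon)$. Then $(\Xi^\varepsilon,X^\varepsilon)$ is tight in
$$C_t\mathcal P\times\mathcal C\times C_tH^{-d-2}\times\mathcal C\times C_t\mathbb T^d .$$
Every limit $(\Xi,X)$, with $\Xi=(\rho,u,G,W)$, has the following properties.

(i) $W$ is a Wiener field with covariance $k$ for the filtration generated by $(\Xi,X)$, and $\mathbf E\|W_T\|^2_{C^1}<\infty$.

(ii) Equations (3) and (4) hold.

(iii) $X_0$ has law $\rho_0$ and is independent of $\Xi$, and $\rho_t=\operatorname{Law}(X_t\,|\,\Xi)$.

*Proof.* For a smooth scalar function $h$ and a fixed label, put
$$\Gamma^h_t=\int_0^th(X_s)\big(\varepsilon^{-1}V_s-U^\varepsilon_s(X_s)\big)ds .$$
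Lift the paths of $X$ to $\mathbb R^d$. Then
$$\langle G_t^\varepsilon,h\rangle=\iint\Gamma^h_tf_0^\varepsilon,\qquad X_t-X_0=\int_0^tU_s^\varepsilon(X_s)\,ds+\Gamma^1_t,\qquad\rho^\varepsilon_t=\rho_0^\varepsilon-\operatorname{div}\Big(\int_0^t\rho^\varepsilon_sU^\varepsilon_s\,ds+G^\varepsilon_t\Big).\tag{22}$$
We apply Lemma 7 with $H=h(X)$, so that $\varepsilon\dot H=V\cdot\nabla h(X)$.

*Step 1: tightness.* For every finite $q$,
$$\|\Gamma_t^h-\Gamma_s^h\|_{L^q(\Omega)}\le C_q\|h\|_{C^1}\langle v\rangle^2|t-s|^{1/2}.\tag{23}$$
For $|t-s|\le\varepsilon^2$ this follows from the definition. For longer intervals use (20) and (8). Indeed, increments of $I$ over intervals of length at most $\varepsilon^2$ are bounded by $C\varepsilon\|h\|_{C^1}\langle v\rangle$.

Integrate (23) over the labels and sum over Fourier modes. This gives
$$\|G^\varepsilon_t-G^\varepsilon_s\|_{L^q(\Omega;H^{-d-1})}\le C_q|t-s|^{1/2}.$$
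So $G^\varepsilon$ is tight. This part does not use tightness of $U^\varepsilon$.

Tightness of $\rho^\varepsilon$ and $X^\varepsilon$ follows from (22), (23), (D$_1$) and compactness of $\mathcal P$. Finally, (8) and (9) give $\|W_t^\varepsilon-W_s^\varepsilon\|_{L^q(\Omega;W^{2,q})}\le C_q|t-s|^{1/2}$ for $q\ge2$. This yields tightness of $W^\varepsilon$ and the moment bound in (i).

*Step 2: the noise.* We have $\mathbf E[W^\varepsilon_t-W^\varepsilon_s|\mathcal F_s^\varepsilon]=O(\varepsilon)$. Put $L=(t-s)/\varepsilon^2$. The conditional expectation of $(W^\varepsilon_t-W_s^\varepsilon)(x)\otimes(W^\varepsilon_t-W_s^\varepsilon)(y)$ equals
$$\varepsilon^2\int_0^L(L-r)\big(R_r(x,y)+R_r(y,x)^{\mathsf T}\big)dr,$$
up to an error whose $L^1$ norm is at most $C\varepsilon^2\int_0^L\omega_1\to0$. So it converges in $L^1$ to $(t-s)k(x,y)$.

Adding the independent label to the filtration does not change these conditional expectations. By the moment bounds of Step 1, $W$ is a continuous martingale with bracket $tk$ in the limiting filtration. Lévy's theorem gives (i).

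*Step 3: the quadratic terms.* Fix a label and a Lipschitz function $\varphi$. Put $Q_s=\varphi(X_s)g_s^\varepsilon(X_s,X_s)$. For $L>0$ and $s\ge L\varepsilon^2$, replace $X_s$ by $X_{s-L\varepsilon^2}$ and use (21). This gives
$$\mathbf E\big|\mathbf E[Q_s|\mathcal F^\varepsilon_{s-L\varepsilon^2}]\big|\le C\big(\bar\omega_1(L)+\varepsilon L\langle v\rangle\big).$$
Expand the square of $\int_0^tQ_s\,ds$, and separate the pairs of times that are closer than $L\varepsilon^2$. We get
$$\mathbf E\Big(\int_0^tQ_s\,ds\Big)^2\le C\big(\varepsilon^2L+\bar\omega_1(L)+\varepsilon L\langle v\rangle\big).$$
Let $\varepsilon\to0$ and then $L\to\infty$; the left side tends to $0$.

The variables $\varepsilon\|U^\varepsilon\|_{\mathcal C}$ are bounded and tend to $0$ in probability. So (12) lets us replace $V$ by $w^\varepsilon(X)$ in the last integral of (20). Hence
$$\mathbf E\Big|\Gamma^h_t-I_t-\int_0^t(hb+D\nabla h)(X_s)\,ds\Big|\to0,\tag{24}$$
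uniformly for $v$ in bounded sets. For every $v$ the left side is at most $C\langle v\rangle^2$.

*Step 4: the martingale term.* Let $s_i=it/N$ and
$$\Sigma_N=\sum_{i<N}h(X_{s_i})\,(W^\varepsilon_{s_{i+1}}-W^\varepsilon_{s_i})(X_{s_i}).$$
Divide each $[s_i,s_{i+1}]$ into intervals $[r,r']$ of length between $\varepsilon^2/2$ and $\varepsilon^2$. The variables
$$I_{r'}-I_r-h(X_{s_i})(M_{r'}^\varepsilon-M_r^\varepsilon)(X_{s_i})$$
are martingale differences. By the definition of $I$, they are bounded by $C\varepsilon\big(\varepsilon\langle v\rangle+\min(1,|X_r-X_{s_i}|)\big)$. Replacing $M^\varepsilon$ by $W^\varepsilon$ in their sum costs at most $C\varepsilon N$. By orthogonality,
$$\mathbf E|I_t-\Sigma_N|^2\le C\Big(\varepsilon^2N^2+\varepsilon^2\langle v\rangle^2+\sup_{|r-s|\le t/N}\mathbf E\min(1,|X_r-X_s|^2)\Big).$$
By (22), (23) and tightness of $U^\varepsilon$, the supremum tends to $0$ as $N\to\infty$. This is uniform in $\varepsilon$ and in bounded $v$.

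Combine this with (24) and integrate over the labels. By (D$_1$), the labels with $|v|>a$ contribute at most $C/a$. Therefore
$$\lim_{N\to\infty}\limsup_{\varepsilon\to0}\iint\mathbf E\Big|\Gamma_t^h-\Sigma_N-\int_0^t(hb+D\nabla h)(X_s)\,ds\Big|\,f_0^\varepsilon\,dx\,dv=0 .\tag{25}$$

*Step 5: passage to the limit.* For $h=1$, (22) shows that the expression inside the absolute value in (25) is a continuous function of $(\Xi^\varepsilon,X^\varepsilon)$. For general $h$, its integral over the labels is
$$\langle G^\varepsilon_t,h\rangle-\sum_{i<N}\big\langle\rho^\varepsilon_{s_i},h(W^\varepsilon_{s_{i+1}}-W^\varepsilon_{s_i})\big\rangle-\int_0^t\langle\rho_s^\varepsilon,hb+D\nabla h\rangle\,ds ,$$
which is a continuous function of $\Xi^\varepsilon$.

Let $\varepsilon\to0$ at fixed $N$, using Fatou's lemma. Then let $N\to\infty$. The sums converge in probability to Itô integrals, because $X$ and $\rho$ are continuous and adapted and $k$ is continuous. This gives (4) and the formula for $G$. The last identity in (22) also passes to the limit, which proves (ii).

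For bounded continuous $\Psi$,
$$\mathbf E[h(X_t^\varepsilon)\Psi(\Xi^\varepsilon)]=\mathbf E[\langle\rho^\varepsilon_t,h\rangle\Psi(\Xi^\varepsilon)].$$
This identity passes to the limit and gives $\rho_t=\operatorname{Law}(X_t|\Xi)$. Since $\rho_0$ is deterministic, the case $t=0$ gives the independence in (iii). ∎

## 6. Convergence and rates

Integration by parts gives
$$z^\varepsilon_t=\Pi G^\varepsilon_t+\int_0^t\Delta S(t-s)\Pi G^\varepsilon_s\,ds .$$
Thus $z^\varepsilon$ is the image of $G^\varepsilon$ under a fixed continuous linear map from $C_tH^{-d-2}$ to $C_tH^{-d-4}$. In Theorems 1 and 2, $z^\varepsilon$ is also tight in $\mathcal C$. So whenever $\Xi^\varepsilon$ converges in law, $z^\varepsilon$ converges jointly with it in $\mathcal C$, to $z_t=\int_0^tS(t-s)\Pi\,dG_s$.

In these two theorems $\sup_t\|\rho^\varepsilon_t\|_{L^2}$ has bounded moments. By interpolation, convergence in law in $C_t\mathcal P$ then implies convergence in law in $C_tH^{-\delta}$ for every $\delta>0$.

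*Proof of Theorem 1(c).* By (b), Proposition 8 applies to $U^\varepsilon=u^\varepsilon$, and every limit has $u=\bar u$. This field is Lipschitz in space by (16). Pathwise uniqueness for (4) gives $X_t=\phi_t(X_0)$. Property (iii) then gives $\rho_t=(\phi_t)_\#\rho_0$. So the law of $\Xi$ is determined, and the whole family converges.

Since $\mathcal N$ is differentiable at $0$,
$$\lambda^{-1}(u^\varepsilon-\bar u)-\mathcal N'(0)z^\varepsilon\to0\quad\text{in probability in }\mathcal C .$$
Finally, $y=\mathcal N'(0)z$ solves $y=\mathcal B(\bar u,y)+\mathcal B(y,\bar u)+z$. This is the mild form of the stated equation. ∎

*Proof of Theorem 1(d).* Normalize $\|\psi\|_{C^3}=1$. Iterating the difference quotient estimate behind (16) shows that $\bar u$ is bounded in $W^{4,\infty}$. Also $b\in W^{4,\infty}$, and $k$ has bounded derivatives up to order five in each variable. The flow $\phi_{s,t}$ is therefore $C^3$, and its derivatives have bounded moments of all orders [Kun, Section 4.6].

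It follows that
$$\varphi_s(x_1,\dots,x_n)=\mathbf E\,\psi\big(\phi_{s,t}(x_1),\dots,\phi_{s,t}(x_n)\big)$$
is bounded in $C^3$. Since $D(x,y)+D(y,x)^{\mathsf T}=k(x,y)$, its backward Kolmogorov equation is
$$\partial_s\varphi+\sum_l(\bar u_s+b)(x_l)\cdot\nabla_l\varphi+\sum_{l,l'}D(x_l,x_{l'}):(\nabla_l\otimes\nabla_{l'})\varphi=0 .$$
In particular, $\partial_s\varphi$ is bounded in $C^1$.

Fix $n$ labels $(x_l,v_l)$, with characteristics $\mathbf X=(X^l)$ and $\mathbf V=(V^l)$. Differentiate $\varphi_s(\mathbf X_s)$ in $s$. Apply (20) to each particle, with $H$ a component of $\nabla_l\varphi_s(\mathbf X_s)$. Then replace $V^l$ by $w^\varepsilon(X^l)$ using (12), and $u^\varepsilon$ by $\bar u$ using (b). The backward equation cancels the averaged terms, leaving
$$\mathbf E\psi(\mathbf X_t)-\varphi_0(\mathbf X_0)=\int_0^t\mathbf E\,Q_s(\mathbf X_s)\,ds+O\Big(\varepsilon^{1-\theta}\sum_l\langle v_l\rangle^2\Big).$$
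Here $Q_s(\mathbf x)$ is a finite sum of terms $g^\varepsilon_s(x_l,x_{l'})\,\partial^\nu\varphi_s(\mathbf x)$ with $|\nu|\le2$. Write
$$Q_s(\mathbf X_s)=Q_s(\mathbf X_0)+\varepsilon^{-1}\int_0^s\nabla Q_s(\mathbf X_r)\cdot\mathbf V_r\,dr ,$$
and condition the integrand on $\mathcal F_r^\varepsilon$. By (21),
$$|\mathbf E\,Q_s(\mathbf X_s)|\le C\bar\omega_2(s/\varepsilon^2)+C\varepsilon\|\bar\omega_2\|_{L^1}\sum_l\langle v_l\rangle .$$
Integrate in $s$, and over the labels against $(f_0^\varepsilon)^{\otimes n}$. This gives
$$\big|\mathbf E\langle(\rho_t^\varepsilon)^{\otimes n},\psi\rangle-\langle(\rho_0^\varepsilon)^{\otimes n},\varphi_0\rangle\big|\le C\varepsilon^{1-\theta}.$$
The claim follows, because $\varphi_0$ is Lipschitz and $\langle\rho_0^{\otimes n},\varphi_0\rangle=\mathbf E\langle\rho_t^{\otimes n},\psi\rangle$. ∎

**Optimality.** The spatial mean of $y_t$ is $\langle G_t,1\rangle$. Its quadratic variation is $\int_0^t\langle\rho_s\otimes\rho_s,k\rangle\,ds$. So $y\neq0$ whenever $\langle\rho_0\otimes\rho_0,k\rangle\neq0$, and then (c) shows that the rate in (b) cannot be improved. Under the same condition the solution of (5) is random. Thus $\theta=1$ is the exact threshold for decoupling in the models of Theorem 2.

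For (d), take $\theta=0$, $m=0$, $u_0=0$ and $f_0^\varepsilon=f_0$. Then $\rho_t=\rho_0$ and $y=0$, so (b) and (c) give $\mathbf E\|u^\varepsilon\|_{\mathcal C}=o(\varepsilon)$. By (10),
$$X_t+\varepsilon V_t=x+\varepsilon v+\int_0^tu^\varepsilon_s(X_s)\,ds,\qquad|V_t|\le|v|e^{-t/\varepsilon^2}+\varepsilon\|u^\varepsilon\|_{\mathcal C}.$$
Hence, for $t>0$,
$$\mathbf E\langle\rho_t^\varepsilon-\rho_t,\psi\rangle=\varepsilon\iint v\cdot\nabla\psi\,f_0\,dx\,dv+o(\varepsilon).$$
The integral is nonzero for suitable $f_0$ and $\psi$.

*Proof of Theorem 3.* We use the pathwise well-posedness result [DRV, Proposition 3.1 and Remark 3.1]. For these data and a bounded càdlàg force, it gives a unique global adapted solution with $u^\varepsilon\in C_tH^{\eta'}\subset C_tC^1$ for some $\eta'>3/2$.

We may assume $\beta>1/2$. Fix $\alpha'\in(\beta,\alpha)$. Duhamel's formula for $V$ gives $\|F_t\|_{L^1}\le C(1+\varepsilon\|u^\varepsilon\|_{\mathcal C})$. Also $\|S(r)\|_{L^1\to H^{\alpha'}}\le Cr^{-1/4-\alpha'/2}$, which is integrable. Hence
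$$\sup_t\|u_t^\varepsilon\|_{H^{\alpha'}}\le C+C\varepsilon\|u^\varepsilon\|_{\mathcal C}.$$
Since $H^{\alpha'}\subset C^0$, the left side is bounded for small $\varepsilon$. In particular, $u^\varepsilon$ is a driving field.

By Step 1 of Proposition 8, $G^\varepsilon$ is tight. So $u^\varepsilon-S(\cdot)u_0^\varepsilon=\varepsilon z^\varepsilon\to0$ in probability in $C_tH^{-5}$. By interpolation, $u^\varepsilon\to\bar u=S(\cdot)u_0$ in probability in $C_tH^\beta$, and hence in $\mathcal C$.

Proposition 8 now applies. Since $\|\partial_x\bar u_t\|_\infty\le Ct^{-1/2}$ is integrable, (4) is pathwise unique. As in Theorem 1(c), every limit satisfies $\rho_t=(\phi_t)_\#\rho_0$. ∎

*Proof of Theorem 2(a).* By (19), Lemma 5 and continuity of $\mathcal N$, the fields $u^\varepsilon$ are tight in $\mathcal C$ along any sequence $\varepsilon\to0$. Proposition 8 gives a subsequential limit that satisfies (3). This limit has $u=\mathcal N(z)$ with $z_t=\int_0^tS(t-s)\Pi\,dG_s$, which is the mild form of (5). ∎

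## 7. Uniqueness of the critical limit

We prove Theorem 2(b). No Lipschitz bound is available for the limiting velocity. We use instead a logarithmic estimate, in the spirit of Yudovich [Yu] and Loeper [Lo].

Let $(\Xi^i,X^i)$, $i=1,2$, be two limits given by Proposition 8. By Lemma 4(iii), $\|\rho_t^i\|_\infty\le C_1$ for a deterministic constant $C_1$. By Lemma 5 and (15), $u^i\in C_tH^{1/2}$.

**Step 1: coupling.** The pair $(X_0,W)$ has the same law for both limits. Use the Yamada–Watanabe construction [KS, Section 5.3.D] to realize both limits with the same $(X_0,W)$, conditionally independently given this pair. Then $W$ is a Wiener field for the joint filtration.

Since $X_0$ is independent of $\Xi^2$, the conditional law of $\Xi^2$ given $(\Xi^1,X^1)$ depends only on $W$. The same holds with the indices exchanged. With $\mathcal G=\sigma(\Xi^1,\Xi^2)$, it follows that
$$\rho^i_t=\operatorname{Law}(X^i_t\,|\,\mathcal G),\qquad i=1,2.\tag{26}$$

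Let $\hat u,\hat\rho,\hat X$ denote the differences, with both paths lifted from the same initial point. For smooth $h$ we have the classical inequality
$$|h(x)-h(x')|\le C|x-x'|\big(\mathsf M|\nabla h|(x)+\mathsf M|\nabla h|(x')\big),$$
where $\mathsf M$ is the Hardy–Littlewood maximal operator. Combine it with (26), the bound $\rho^i\le C_1$ and the $L^2$ boundedness of $\mathsf M$. This gives
$$\|\hat\rho_t\|_{H^{-1}}^2\le C\,\mathbf E\big[|\hat X_t|^2\,\big|\,\mathcal G\big].\tag{27}$$

Fix $N$. Let $\tau_N$ be the first time at which $\|u_t^1\|_\infty+\|u^2_t\|_\infty+\|u_t^1\|_{H^{1/2}}\ge N$, capped at $T$. Constants below may depend on $N$.

**Step 2: a logarithmic gradient bound.** For $n\ge2$ put $\eta=e^{-n}$ and $\tilde u=S(2\eta)u^1$. We claim that, for a constant $A$ independent of $n$ and $t$,
$$\big\|\,\mathbf 1_{t<\tau_N}\|\nabla\tilde u_t\|_\infty\big\|_{L^n(\Omega)}\le An,\qquad\mathbf 1_{t<\tau_N}\|u_t^1-\tilde u_t\|_2^2\le Ce^{-n/2}.\tag{28}$$
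The second estimate follows from the $H^{1/2}$ bound.

For the first, use the mild form of (5). By (7), the initial datum and the drift terms contribute at most
$$C+C\int_0^t(t-s+\eta)^{-1}ds\le Cn .$$
The remaining term is $\mathcal Z_t=\int_0^tS(t-s)\Pi(\rho^1_s\,dW_s)$. For fixed $t$ and $x$, each component of $\nabla S(\eta)\mathcal Z_t(x)$ is the terminal value of a continuous martingale. By (7), the kernel of $\nabla S(r)\Pi$ has $L^1$ norm at most $Cr^{-1/2}$. So the quadratic variation is at most
$$C\|k\|_\infty C_1^2\int_0^t(t-s+\eta)^{-1}ds\le Cn .$$
The terminal value is thus sub-Gaussian with variance parameter $Cn$, and its $L^n(\Omega)$ norm is at most $Cn$. Finally,
$$\|S(\eta)\|_{L^n\to L^\infty}\le(C\eta^{-d/2})^{1/n}\le C .$$
Fubini's theorem now gives (28).

**Step 3: stability.** Multiplication by $b$ or $D$ is bounded on $H^{-1}$. Apply Itô's formula to $\|\hat u\|^2_{H^{-1}}$ in the triple $L^2\subset H^{-1}\subset H^{-2}$. Before $\tau_N$, the drift has the following contributions:

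- the Laplacian gives $-2\|\hat u\|_2^2+2\|\hat u\|_{H^{-1}}^2$;
- the convection term gives at most $C\|\hat u\|_2\|\hat u\|_{H^{-1}}$;
- the terms with $b$ and $D$ give at most $C\|\hat\rho\|_{H^{-1}}\|\hat u\|_2$;
- the Itô correction is at most $C\|\hat\rho\|_{H^{-1}}^2$, because $\mathbf E\|W_T\|_{C^1}^2<\infty$.

Thus, up to a martingale differential,
$$d\|\hat u\|_{H^{-1}}^2\le\big(-\|\hat u\|_2^2+C\|\hat u\|^2_{H^{-1}}+C\|\hat\rho\|_{H^{-1}}^2\big)dt .$$
By (2) and (4), again up to a martingale differential,
$$d|\hat X|^2\le\Big[\big(C+2\|\nabla\tilde u\|_\infty\big)|\hat X|^2+\sum_{i=1,2}|(u^1-\tilde u)(X^i)|^2+C_1^{-1}|\hat u(X^2)|^2\Big]dt .$$
By (26), the conditional expectation of the last term given $\mathcal G$ is at most $\|\hat u\|_2^2$. By (26) and (28), that of the sum is at most $Ce^{-n/2}$.

Put $Y=|\hat X|^2+\|\hat u\|_{H^{-1}}^2$, and suppose that $Y_{t_0\wedge\tau_N}=0$ almost surely. The weight
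$$E_t=\exp\Big(-2\int_{t_0}^t\mathbf 1_{s<\tau_N}\|\nabla\tilde u_s\|_\infty\,ds\Big)$$
is adapted, and both it and $\tau_N$ are $\mathcal G$-measurable. Add the two differential inequalities with this weight, take expectations and use (27). We obtain
$$\mathbf E[E_tY_{t\wedge\tau_N}]\le C\int_{t_0}^t\mathbf E[E_sY_{s\wedge\tau_N}]\,ds+Ce^{-n/2}.$$
By Gronwall's lemma, $\mathbf E[E_tY_{t\wedge\tau_N}]\le Ce^{-n/2}$.

If $t-t_0\le1/(16A)$, then (28) and Markov's inequality give $\mathbf P(E_t<e^{-n/4})\le2^{-n}$. So for every $a>0$,
$$\mathbf P(Y_{t\wedge\tau_N}>a)\le2^{-n}+Ca^{-1}e^{-n/4}\longrightarrow0\qquad(n\to\infty).$$
Starting from $Y_0=0$, finitely many such steps give $Y=0$ on $[0,\tau_N]$. Letting $N\to\infty$ gives $u^1=u^2$ and $X^1=X^2$. Then $\rho^1=\rho^2$ by (26).

All limit points therefore have the same law, and the whole family converges. ∎

## References

[CFX] S. Cerrai, F. Flandoli, M. Xie, *The inertial Itô drift and its applications to particle collision*, arXiv:2605.13518.

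[DRV] A. Debussche, A. Rosello, J. Vovelle, *Diffusion-approximation for a kinetic spray-like system with random forcing*, arXiv:2005.09374.

[GP] T. Goudon, F. Poupaud, *On the modeling of the transport of particles in turbulent flows*, M2AN Math. Model. Numer. Anal. 38 (2004).

[HM] D. Han-Kwan, D. Michel, *On hydrodynamic limits of the Vlasov–Navier–Stokes system*, Mem. Amer. Math. Soc.; arXiv:2103.06668.

[Hö] R. M. Höfer, *The inertialess limit of particle sedimentation modeled by the Vlasov–Stokes equations*, SIAM J. Math. Anal. 50 (2018).

[KS] I. Karatzas, S. E. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.

[Kun] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.

[Kus] H. J. Kushner, *Approximation and Weak Convergence Methods for Random Processes*, MIT Press, 1984.

[Lo] G. Loeper, *Uniqueness of the solution to the Vlasov–Poisson system with bounded density*, J. Math. Pures Appl. 86 (2006).

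[Pi] I. Pinelis, *Optimum bounds for the distributions of martingales in Banach spaces*, Ann. Probab. 22 (1994).

[PS] G. A. Pavliotis, A. M. Stuart, *Analysis of white noise limits for stochastic systems with two fast relaxation times*, Multiscale Model. Simul. 4 (2005).

[Yu] V. I. Yudovich, *Non-stationary flows of an ideal incompressible fluid*, Zh. Vychisl. Mat. Mat. Fiz. 3 (1963).
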